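\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\e{\varepsilon} \def\g{\gamma} \def\l{\lambda} \def\d{\delta}
\def\La{\Lambda}
\def\E{\mathbb{E}} \def\Pr{\mathbb{P}} \def\R{\mathbb{R}}
\def\bC{{\bf C}}
\def\cA{{\mathcal A}} \def\cB{{\mathcal B}} \def\cC{{\mathcal C}}
\def\cE{{\mathcal E}} \def\cN{{\mathcal N}} \def\cS{{\mathcal S}}
\def\wl{w_{\rm LP}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Random assignments under cost-constraints:\\
the number of Pareto optima and the integrality gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frieze, Pegden, Sorkin and Tkocz found, up to a constant factor, the least weight of a perfect matching of $K_{n,n}$ when every edge has a random weight and $r$ random costs, and each cost has a budget. We study this problem for all budgets at once, on the scale at which the optimum jumps from one matching to the next. We show that, up to powers of $\log n$, there are $n^{3r/2}$ Pareto optimal matchings, that $n^{3r/4}$ of them can be found by Lagrangean relaxation, and that the relative error of the linear programming relaxation is $n^{-3/2}$. In each case we prove both the upper and the lower bound. The results hold for every fixed $r$, and for a class of distributions in which the weight and costs of an edge may be correlated. For the number of Pareto optima, the general theory of smoothed analysis gives $O(n^{4r})$.
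\end{abstract}

\section{Introduction}
Fix $r\geq1$. Give each edge $e$ of $K_{n,n}$ an independent random vector
\[
X(e)=(X_0(e),\ldots,X_r(e))=(w(e),c_1(e),\ldots,c_r(e)),
\]
consisting of a weight and $r$ costs. These vectors have a common density $g$ on $(0,\infty)^{r+1}$. We assume only that there are constants $K,d_0,\ldots,d_r\geq 1$ such that
\begin{equation}\label{dens}
K^{-1}1_{[0,1]^{r+1}}(x)\prod_{j=0}^rx_j^{d_j-1}\leq g(x)\leq K\prod_{j=0}^rx_j^{d_j-1}e^{-x_j}.
\end{equation}
This covers independent uniform variables and the powers of exponentials used in \cite{FPST}. It also covers every density on the unit cube that is bounded away from $0$ and $\infty$, so the coordinates may be dependent. Throughout, $D=d_0+\cdots+d_r$ and $L=\log n$. Functions on edges are extended to matchings by summation, and all matchings are perfect unless we say otherwise.

{\bf Constrained Assignment Problem (CAP)}: given budgets $\bC=(C_1,\ldots,C_r)$,
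\[
\text{minimise }w(M)\text{ over matchings $M$ with }c_j(M)\leq C_j,\ j=1,\ldots,r.
\]
Let $w^*(\bC)$ be the minimum, and let $\wl(\bC)\leq w^*(\bC)$ be the minimum over fractional matchings, that is, doubly stochastic matrices. An infeasible problem has value $\infty$.

Frieze, Pegden, Sorkin and Tkocz \cite{FPST} determined $w^*(\bC)$ within a constant factor, for independent coordinates and a given $\bC$. They asked for tight bounds and for a treatment of correlated weights and costs. Here we determine how many steps the function $\bC\mapsto w^*(\bC)$ has, and how closely it follows the convex function $\wl$.

A matching $M$ is {\em Pareto optimal} if no other matching $M'$ has $X(M')\leq X(M)$ coordinatewise. Almost surely these are exactly the matchings that solve CAP for some $\bC$. A matching is {\em supported} if it minimises $\l\cdot X$ for some non-zero $\l\geq0$. Almost surely all supported matchings are Pareto optimal; they are the ones that Lagrangean relaxation can find.

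\begin{theorem}\label{th1}
There is a constant $A$ such that w.h.p. the number $N_{\rm P}$ of Pareto optimal matchings and the number $N_{\rm S}$ of supported matchings satisfy
\[
L^{-A}n^{3r/2}\leq N_{\rm P}\leq L^An^{3r/2},\qquad L^{-A}n^{3r/4}\leq N_{\rm S}\leq L^An^{3r/4}.
\]
\end{theorem}

Polynomial bounds on the number of Pareto optima of a random $0/1$ problem were proved by Beier and V\"ocking \cite{BV}, R\"oglin and Teng \cite{RT}, Moitra and O'Donnell \cite{MO} and Brunsch and R\"oglin \cite{BR}. The last of these gives $\E N_{\rm P}=O(n^{4r})$ for independent uniform coordinates, and we know of no better bound for assignments. See \cite{BGRR} for lower bounds for other problems, \cite{TTFV} for computations on assignments, and \cite{BC} for general bounds on the related number of vertices of a random planar projection of a polytope. As far as we know, neither exponent in Theorem \ref{th1} was known for any $r$.

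Now consider the error made by the linear programming relaxation. Let
\[
\cC=[n^{1-1/D},2n^{1-1/D}]^r.
\]
For these budgets the weight and the costs of the optimum are of comparable size.

\begin{theorem}\label{th2}
There is a constant $A$ such that w.h.p. the following hold with $\e=L^An^{-3/2}$.
\begin{enumerate}[(a)]
\item For every $\bC$ we have $w^*((1+\e)\bC)\leq(1+\e)\wl(\bC)$.
\item For every $\bC\in(0,n]^r$ with $\wl(\bC/2)<\infty$ we have $w^*(\bC)\leq(1+\e)\wl(\bC)$.
\item Every $\bC\in\cC$ satisfies the hypotheses of (b), and outside an $o(1)$ fraction of the volume of $\cC$ we have $w^*(\bC)\geq(1+L^{-A}n^{-3/2})\wl(\bC)$.
\end{enumerate}
\end{theorem}

Part (b) includes the range of budgets for CAP in \cite{FPST}. Frieze and Tkocz \cite{FT} used Lagrangean duality to solve CAP within a factor $1+o(1)$, by an analysis limited to $r=1$. For random knapsack and packing problems in $n$ variables the relative gap is $O(L^2n^{-2})$; see Lueker \cite{L82}, Dyer and Frieze \cite{DF} and Borst, Dadush and Mikulincer \cite{BDM}. Part (c) shows that assignments have a different exponent.

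\section{Structure of the paper}
In Section \ref{lag} we fix a Lagrange multiplier and rescale so that the edges of the optimum have size about 1. An optimal basis is then a random tree of height about $n^{1/2}$. The cheapest changes to the optimum close a long path of this tree with one extra edge. Such a change raises the Lagrangean objective by about $n^{-1/2}$ and moves $X$ by about $n^{1/4}$. This agrees with the scaling exponent 3 predicted by Aldous and Percus \cite{AP}. The Pareto optima lie near an $r$-dimensional surface of extent about $n$, and spacings of $n^{-1/2}$ and $n^{1/4}$ explain the two counts in Theorem \ref{th1}. We prove the upper bounds in Section \ref{upper}, using a net of multipliers. Section \ref{lower} derives all three lower bounds from one covering estimate.

We write $x\lesssim y$ if $x\leq L^{O(1)}y$ for large $n$, and $x\asymp y$ if $x\lesssim y\lesssim x$. An event holds {\em quite surely} (q.s.) if it fails with probability $n^{-\omega(1)}$. All estimates are uniform in the multiplier. We use $|\cdot|$ for the maximum norm. Q.s. $|X(e)|\leq L^2$ for all $e$, and we condition on this from now on. The edges stay independent, and \eqref{dens} holds with $2K$ in place of $K$.

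\section{The Lagrangean problem}\label{lag}
The analysis for one multiplier has five parts.
\begin{enumerate}[(i)]
\item Rescale, and describe the optimal basis as a weighted random spanning tree.
\item Compare this tree with a random mapping driven by a reversible Markov chain.
\item Use the comparison to describe the paths of the tree.
\item Combine disjoint cheap cycles to move $X$ to any nearby target.
\item Show that near-optimal matchings use few edges outside the basis, and count the Pareto optima among them.
\end{enumerate}

\subsection{Scaling and the optimal basis}
A {\em multiplier} is a vector $\l\in[0,\infty)^{r+1}$ with $\prod_j\max(1,\l_j)^{d_j}=n$. Every non-zero $\l\geq0$ is proportional to exactly one multiplier. Fix one, and within Section \ref{lag} number the coordinates so that $\l_0$ is the largest. Thus $\l_0\geq n^{1/D}$. Put
\[
a_j=\frac1{\max(1,\l_j)},\quad \mu_j=\l_ja_j,\quad Y_j=\frac{X_j}{a_j},\quad y=(Y_1,\ldots,Y_r),\quad \xi=\l\cdot X=\mu\cdot Y.
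\]
Then $0\leq\mu_j\leq\mu_0=1$ and
\begin{equation}\label{scale}
\prod_ja_j^{d_j}=\frac1n,\qquad \mu_j=1\text{ if }a_j<1,\qquad |Y(e)|\leq\max(L^2,\xi(e)).
\end{equation}
The density of $Y(e)$ at $x$ is $O(n^{-1}\prod_jx_j^{d_j-1})$, and it has exactly this order on $[0,n^{1/D}]\times[0,1]^r$. So the density $f$ of $\xi(e)$ satisfies
\begin{equation}\label{fup}
f(s)\lesssim(1+s)^D/n\qquad(s\geq0).
\end{equation}
Also, if $0<\eta\leq1$ and $\eta\leq s\leq n^{1/D}$, then
\begin{equation}\label{flow}
(\xi(e),y(e))\text{ has density }\Omega\Big(\frac{\eta^D}n\Big)\text{ on }\{s\}\times\Big[\frac\eta{4r},\frac\eta{2r}\Big]^r,\text{ and so }f(s)=\Omega\Big(\frac{\eta^{D+r}}n\Big).
\end{equation}

We regard edges as entries $(i,k)$ of a matrix. Conditioning on an optimal basis is a classical device; see \cite{DFM}. For a single uniform cost, Mordant \cite{Mor} found the joint law of the duals and a directed basis tree. The undirected form below, in which one row is set aside, appears for a single cost in D'Ambrosio \cite{DA}, who also closes tight paths with cheap entries. We need estimates for a general $f$, so we give the details.

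Consider the transportation problem with costs $\xi$ on rows $1,\ldots,n-1$, with row sums $1$ and column sums $1-1/n$. Almost surely its optimum is unique, and then its support is a forest. A component with $s$ columns has $s(1-1/n)$ rows, so the forest is a spanning tree. It has $2n-2$ entries and at least two in each row, hence exactly two. We may therefore view it as a tree $T$ on the columns, whose edges are labelled by the rows. The dual variables $u_i,v_k$, normalised by $v_1=0$, satisfy
\[
R(i,k):=\xi(i,k)-u_i-v_k\geq0,
\]
with equality on the support. Conversely, any labelled tree that admits such $u,v$ supports the optimum. Indeed, for each column it contains a matching of the rows to the other columns, and the average of these $n$ matchings is feasible.

Now restore row $n$. Let $u_n=\min_k(\xi(n,k)-v_k)$, attained at the column $\rho$. The entry $(n,\rho)$ and the $2n-2$ entries above are {\em basic}. Direct $T$ towards $\rho$. Let $M_0$ match row $n$ to $\rho$, and every other row to the tail of its edge. For every matching $M$,
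\begin{equation}\label{excess}
\xi(M)-\xi(M_0)=\sum_{e\in M}R(e)\geq0.
\end{equation}
Call $(T,\rho,u,v)$ the {\em skeleton}. Given the skeleton, the $Y(e)$ are independent. They are conditioned on $R(e)=0$ for basic $e$, and on $R(e)\geq0$ otherwise.

Let $B=L^5$. The next lemma is a standard expansion argument; compare \cite{FS}.

\begin{lemma}\label{duals}
Q.s. $|v_k|\leq B$ and $|u_i|\leq2B$ for all $i,k$.
\end{lemma}
\begin{proof}
Call $e$ light if $\xi(e)\leq L^3$. By \eqref{flow} this has probability at least $L^2/n$. Q.s., whenever $s\geq1$ rows and $s'\geq1$ columns span no light entry,
\begin{equation}\label{expand}
s+s'+\min(s,s')\leq n.
\end{equation}
For if $s\leq s'$, say, and \eqref{expand} fails, then $s'>n/3$. There are at most $n^{3s}$ choices of the two sets, and each spans no light entry with probability at most $e^{-sL^2/3}$.

Let $V_t=\{k:v_k\leq t\}$, and suppose that $V_t\neq\emptyset$ and $V_{t+L^3}\neq[n]$. Directing $T$ towards a column outside $V_t$ gives $|V_t|$ rows with a basic entry in $V_t$. These rows have $u_i\geq-t$, so all their light entries lie in $V_{t+L^3}$. By \eqref{expand}, passing from $V_t$ to $V_{t+L^3}$ at least doubles the set or halves its complement. Hence the range of $v$ is $O(L^4)$. Finally, every row has a light entry by \eqref{expand}, so $-B\leq u_i\leq L^3+B$.
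\end{proof}

For $|v|\leq B$, $|u|\leq 2B$ and $s\leq3B$, define $\bar F(s)=\Pr(\xi(e)>s)\geq1/2$ and
\[
h(s)=\frac{f(s)}{\bar F(s)},\qquad S(u)=\prod_k\bar F(u+v_k),\qquad \g(k,l)=\int_{-2B}^{2B}h(u+v_k)h(u+v_l)S(u)\dd u.
\]
For a fixed labelled tree, the map from the duals to the $2n-2$ basic values of $\xi$ is linear with determinant $\pm1$. So the joint density of $T,v,u_1,\ldots,u_{n-1}$ is
\begin{equation}\label{joint}
\prod_{i<n}h(u_i+v_{k_i})h(u_i+v_{l_i})S(u_i),\qquad\text{where row $i$ labels the edge $\{k_i,l_i\}$.}
\end{equation}
Let $\cB$ be the event that $|v|\leq B$ and $|u_i|\leq2B$ for $i<n$. Given $\cB$ and $v$, the probability of a tree is proportional to the product of the $\g(k,l)$ over its edges.

Put $\g(k)=\sum_l\g(k,l)$, including $l=k$, and $p(k,l)=\g(k,l)/\g(k)$. Let $J$ be the $\lceil n/2\rceil$ columns with the largest $v_k$, and let $u_*=-\min_{k\in J}v_k$.

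\begin{lemma}\label{kernel}
There is a deterministic $\eta\in(0,1]$ with $\eta\gtrsim1$ such that $v$ q.s. has the following properties. For all $k,l$ we have $p(k,l)\lesssim1/n$ and $|\log\g(k)|\lesssim1$. For $l\in J$, the part of the integral $\g(k,l)$ with $u\geq u_*+\eta$ is $\gtrsim\g(k)/n$.
\end{lemma}
\begin{proof}
Let $b_k=\int_{-2B}^{2B}h(u+v_k)S(u)\dd u$. We have $-S'=S\sum_kh(u+v_k)$, and $h\lesssim1/n$ by \eqref{fup}. Therefore
\[
\sum_kb_k\leq1,\qquad \g(k,l)\lesssim b_k/n,\qquad\g(k)\lesssim b_k,\qquad|S'|\lesssim S.
\]
If $k\notin J$ then $h(u+v_k)=0$ for $u<u_*$, so $\sum_{k\notin J}b_k\leq S(u_*)$.

Direct all trees towards some $k_0\in J$. Then \eqref{joint} shows that the density of $v$, restricted to $\cB$, is at most $(n-1)!\prod_{k\neq k_0}\g(k)$. Where $S(u_*)\leq\zeta$, this is at most $L^{O(n)}\zeta^{\lfloor n/2\rfloor}$, by the AM--GM inequality applied separately inside and outside $J$. Integrating over $[-B,B]^{n-1}$, we see that q.s. $S(u_*)>\zeta$ for a suitable $\zeta\gtrsim1$. Since $|S'|\lesssim S$, we can choose $\eta\gtrsim1$ so that this implies $S(u_*+3\eta)\geq\zeta/2$.

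Let $b_k^+$ be the part of $b_k$ with $u\geq u_*+\eta$. If $u_*+\eta+v_k\leq0$ then $b_k^+=b_k$. Otherwise the interval $[u_*+2\eta,u_*+3\eta]$ and \eqref{flow} give $b_k^+\gtrsim1/n\gtrsim b_k$. For $l\in J$ and $u\geq u_*+\eta$ we have $h(u+v_l)\gtrsim1/n$. So the stated part of $\g(k,l)$ is $\gtrsim b_k/n$, and hence $\g(k)\asymp b_k$. This proves all but the lower bound on $\log\g(k)$. For that, $S(-2B)=1$ gives $S(2B)\geq\exp(-L^{O(1)})$, and we bound $b_k$ below by the integral over $[2B-1,2B]$.
\end{proof}

From now on we assume the conclusions of Lemmas \ref{duals} and \ref{kernel}.

\subsection{A random mapping}
We turn to item (ii). First we set aside some randomness for item (iv). By \eqref{fup} and \eqref{flow}, there is $p_0\gtrsim1$ such that, given $\xi(e)=s\in[\eta,3B]$, we can generate $y(e)$ as
\[
y(e)=y^\circ(e)+I(e)U(e).
\]
Here $I(e)\in\{0,1\}$ equals 1 with probability $p_0$, and $U(e)$ is uniform on $[-\eta/8r,\eta/8r]^r$ and independent of $(y^\circ(e),I(e))$. When $I(e)=1$, the vector $y^\circ(e)$ is the centre of the cube in \eqref{flow}. For $s<\eta$ put $I(e)=0$ and $y^\circ(e)=y(e)$. We generate all basic entries in this way.

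Fix $v$ and $\rho$. A {\em step} from the column $k$ chooses $(l,u)\in[n]\times[-2B,2B]$ with density $h(u+v_k)h(u+v_l)S(u)/\g(k)$. It then independently generates a {\em tail entry} with $\xi=u+v_k$ and a {\em head entry} with $\xi=u+v_l$. Let $\Delta$ be the value of $y$ at the head minus that at the tail, and define $\Delta^\circ$ likewise from $y^\circ$. The step is {\em good} if $l\in J$, $u\geq u_*+\eta$ and the head entry has $I=1$. By Lemma \ref{kernel} there is a deterministic $\La$ with $1\leq\La\lesssim1$ such that, from every $k$,
\begin{equation}\label{doeblin}
p(k,l)\leq\frac\La n,\qquad\Pr(\text{good step to }l)\geq\frac2{\La n}\ \ (l\in J),\qquad|\Delta|,|\Delta^\circ|\leq\La.
\end{equation}
Repeated steps form a Markov chain. Since $\g$ is symmetric, its stationary law is $\pi(k)\propto\g(k)$, and $\pi(k)\leq\La/n$ by \eqref{doeblin}. The stationary chain is invariant under reversal, which exchanges heads with tails and negates $\Delta$ and $\Delta^\circ$.

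In the {\em random mapping}, each $k\neq\rho$ takes one step, independently. Let $\cA$ be the event that all columns lead to $\rho$. By \eqref{joint}, the random mapping conditioned on $\cA$ has the law of the directed tree $T$ and its entries, given $v,\rho$ and $\cB$, with row labels omitted.

\begin{lemma}\label{acyclic}
$\Pr(\cA)\geq\exp(-L^{O(1)})$.
\end{lemma}
\begin{proof}
$\Pr(\cA)$ is the total weight of all spanning trees divided by $\prod_{k\neq\rho}\g(k)$. So by Lemma \ref{kernel} it is enough to treat $\rho\in J$. List the columns as $k_1=\rho,k_2,\ldots,k_n$, with $J$ first. By the matrix-tree theorem, $\Pr(\cA)$ is the determinant of ${\rm Id}-p$ with row and column $\rho$ deleted. By Cramer's rule this is $\prod_{t<n}G_t^{-1}$, where $G_t$ is the expected number of visits to $k_{t+1}$, starting there, before the chain hits $\{k_1,\ldots,k_t\}$. By \eqref{doeblin} the hitting time has mean at most $\La n/t$, and so $G_t\leq1+\La^2/t$. Thus $\Pr(\cA)\geq e^{-\La^2(1+L)}$.
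\end{proof}

Fix an integer $q\lesssim1$ such that always $e^{-q}\leq e^{-L^2}\Pr(\cA)$. An event of probability at most $n^{O(1)}e^{-q}$ in the random mapping q.s. does not occur in $T$.

\subsection{Paths in the tree}
This is item (iii). Let $\kappa=\eta/(48r\sqrt{q\La})$ and $\ell=2\lceil L^{-H}\sqrt n\rceil$, where $H$ is a large constant. A directed path is {\em useful} if it has between $\ell$ and $2\ell$ steps, starts in $J$, ends with a good step and has $|\sum\Delta^\circ|\leq\kappa\sqrt\ell$.

\begin{lemma}\label{shape}
For every sufficiently large constant $H$, the following hold q.s. in $T$. The implied constants do not depend on $H$.
\begin{enumerate}[(a)]
\item For all $k$ and $t\geq1$, the number of columns that reach $k$ within $t$ steps is $\lesssim t^2$.
\item For all $s\geq1$, the paths from any $s$ columns to $\rho$ cover $\lesssim\sqrt{ns}$ columns.
\item Every directed path of $t$ steps has $|\sum\Delta|\lesssim\sqrt t$, and contains a good step if $t\geq q\La$.
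\item There are $\gtrsim n\ell$ useful paths.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in the random mapping and expose steps as they are needed. A walk follows the Markov chain until it reaches $\rho$ or a column already visited.

(a) Let $N$ be the number in question. Expand $\E N^q$ as a sum over $q$ starting columns and expose their walks in turn. Each must reach, within $t$ steps, the set consisting of $k$ and the earlier walks, which has at most $qt$ elements. By \eqref{doeblin}, the sum of this probability over the starting column is at most $qt+n\cdot t\cdot qt\La/n$. So $\E N^q\leq(2q\La t^2)^q$ and $\Pr(N\geq2eq\La t^2)\leq e^{-q}$.

(b) We may assume $sq\leq n$. Fix the $s$ columns and let $t=\lceil16\La\sqrt{nsq}\rceil$. Expose their walks in turn, stopping each when it lands on $\rho$ or on a visited column. At most $s$ steps stop a walk. Suppose that $2t$ steps are exposed. By the Chernoff bound, except with probability $e^{-t/8\La}\leq e^{-2sq}$, at least $t/2\La$ of the first $t$ steps land in $J$. They then visit at least $t/2\La-s\geq t/4\La$ distinct columns of $J$. Each later step stops a walk with conditional probability at least $t/(2\La^2n)$. Since $t^2/(2\La^2n)\geq128sq$, the probability that at most $s$ of the next $t$ steps do so is at most $e^{-2sq}$. Now sum over the $n^s$ choices.

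(c) By reversibility, $\Delta$ has mean zero under $\pi$. By \eqref{doeblin}, the chain is within $(1-1/\La)^i$ of $\pi$ in total variation after $i$ steps. So $\phi(k)=\sum_{i\geq1}\E_k\Delta_i$ satisfies $|\phi|\leq2\La^2$. If the chain visits $k_0,k_1,\ldots$, then $\sum_{i\leq t}\Delta_i+\phi(k_t)$ is a martingale with increments at most $5\La^2$. Azuma's inequality gives $|\sum_{i\leq t}\Delta_i|=O(\La^2\sqrt{qt})$ except with probability $2re^{-q}$. The probability of no good step is at most $e^{-t/\La}$. Now sum over $k_0$ and $t$.

(d) Let $\ell/2\leq t\leq\ell$. Apply the martingale of (c) to $\Delta^\circ$. From any start, with probability at least $1/2\La$, a chain of $t$ steps has $|\sum\Delta^\circ|=O(\La^2\sqrt\ell)$ and ends with a good step. Cut this range of values into $O((\La^2/\kappa)^r)$ cubes of side $\kappa\sqrt\ell$.

Now take a stationary chain of $2t$ steps. Given its midpoint, its second half and its reversed first half are independent chains from that column. By the Cauchy--Schwarz inequality, there is $\vartheta\gtrsim1$, not depending on $H$, such that with probability at least $3\vartheta$ both halves end with a good step and have their sums in the same cube. The sum along the whole chain is the difference of these two sums. So in this event the chain is a useful path, provided that it repeats no column.

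In the random mapping, let $\Phi_k$ be the fraction of integers $t\in[\ell/2,\ell]$ for which the first $2t$ steps from $k$ form a useful path. Let $\Phi=\sum_k\pi(k)\Phi_k$. Choose $q'=\lceil q/\vartheta\rceil$ independent starts from $\pi$ and expose up to $2\ell$ steps from each in turn. Each walk meets $\rho$ or a visited column with conditional probability $O(q'\ell^2\La/n)$, which is at most $\vartheta$ when $H$ is large. Hence $\E(1-\Phi)^{q'}\leq(1-2\vartheta)^{q'}$, and
\[
\Pr(\Phi\leq\vartheta)\leq\Big(\frac{1-2\vartheta}{1-\vartheta}\Big)^{q'}\leq e^{-q}.
\]
If $\Phi>\vartheta$ then, as $\pi(k)\leq\La/n$, there are at least $\vartheta n\ell/2\La$ useful paths.
\end{proof}

\subsection{Reaching a target}
For item (iv) we follow the general scheme of \cite{L82}, \cite{DF}, in which cheap changes are combined by solving a random subset sum problem. Here each change involves about $\sqrt n$ rows.

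\begin{lemma}\label{target}
For every constant $A$, q.s. for all $z\in\R^r$ with $|z|\leq L^An^{1/4}$ there is a matching $M$ with
\[
\xi(M)-\xi(M_0)\lesssim n^{-1/2}\quad\text{and}\quad|y(M)-y(M_0)-z|\leq2/n.
\]
\end{lemma}
\begin{proof}
By a union bound over a grid, it is enough to obtain error $1/n$ for a fixed $z$. We choose $H$ last, and until then implied constants do not depend on it.

Let $k_0,\ldots,k_t$ be a useful path, and let $i$ be the row of its last step. Its {\em closing entry} is the nonbasic entry $e=(i,k_0)$. Different paths have different closing entries. To {\em switch} the path, move row $i$ from $k_{t-1}$ to $k_0$, and move the row of every other step from its tail to its head. This raises $\xi$ by $R(e)$. Paths with disjoint sets of columns can be switched independently.

Call a useful path cheap if its closing entry has $R(e)\leq L^{3H}/\sqrt n$. Since $u_i+v_{k_0}\geq\eta$, given the skeleton and the basic entries the useful paths are cheap independently, each with probability $\gtrsim L^{3H}n^{-3/2}$. Let $N=\lceil L^H\rceil$. A useful path that meets a given one starts within $4\ell$ steps of the end of the latter. So by Lemma \ref{shape}(a), a family of fewer than $N$ useful paths meets $\lesssim N\ell^3=O(L^{-H}n\ell)$ others. For large $H$, Lemma \ref{shape}(d) shows that this is at most half of all useful paths. The probability that some such family meets every cheap path is therefore at most
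\[
n^{2N}\exp(-L^{2H-O(1)}).
\]
Thus q.s. a greedy choice gives $N$ disjoint cheap paths. Switching any of them raises $\xi$ by at most $2L^{4H}/\sqrt n$ in total.

This choice did not use the vectors $U(e)$. Condition on everything else. The changes $z_1,\ldots,z_N$ in $y$ made by the $N$ switches are then independent. Each is a fixed vector of norm at most $\kappa\sqrt\ell+O(B)\leq2\kappa\sqrt\ell$, plus a sum of $\nu$ independent uniform vectors on $[-\eta/8r,\eta/8r]^r$. By the statement on good steps in Lemma \ref{shape}(c), we have $\ell/(2q\La)\leq\nu\leq4\ell$.

Put $b=\kappa\sqrt\ell$, so that $\eta\sqrt\nu/8r\geq3b$. By the local limit theorem, a sum of $\nu$ uniform variables on $[-1,1]$ has density $\Omega(\nu^{-1/2})$ on $[-\sqrt\nu,\sqrt\nu]$. Hence each $z_i$ has density $\gtrsim b^{-r}$ on $[-b,b]^r$. We may thus generate it so that, with probability $\gtrsim1$, it is drawn uniformly from this cube. Q.s. the number drawn in this way is $\gtrsim L^H$. Since $|z|/b\lesssim L^{A+H/2}$, Lemma \ref{lemA} applies once $H$ is large enough. It gives a subset sum within $bn^{-2}\leq1/n$ of $z$.
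\end{proof}

\subsection{Near-optimal matchings}
It remains to treat item (v). Let $\Psi(k)\in\R^{r+1}$ be the sum, over the steps from $k$ to $\rho$, of $Y$ at the head entry minus $Y$ at the tail entry. Define
\[
Z(i,k)=Y(i,k)-Y(i,M_0(i))+\Psi(k)-\Psi(M_0(i)).
\]
Then $Z(e)=0$ for basic $e$. Also $\mu\cdot Z(e)=R(e)$, because $\mu\cdot\Psi(k)=v_\rho-v_k$. For every matching $M$,
\begin{equation}\label{tableau}
Y(M)-Y(M_0)=\sum_{e\in M}Z(e),\qquad\text{and q.s. }|Z(e)|\lesssim n^{1/4}+R(e)\text{ for all }e.
\end{equation}
The bound follows from \eqref{scale} and Lemma \ref{shape}(b),(c) in coordinates $1,\ldots,r$, and then from $\mu\cdot Z=R$ in coordinate 0.

Call a set $F$ of nonbasic entries {\em closed} if, for each $(i,k)\in F$, the column $M_0(i)$ lies on the path from $k'$ to $\rho$ for some $(i',k')\in F$. A union of closed sets is closed.

The nonbasic entries of any matching $M$ form a closed set. Indeed, a column vacated by its $M_0$-row is filled in $M$ either by a nonbasic entry, or by the row of one of its children, which is vacated in turn. This descent must end at a nonbasic entry.

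Let $t_s=L^{O(1)}\sqrt{ns}\geq\sqrt{ns}$ be the bound in Lemma \ref{shape}(b). Choosing first the columns and then the rows, we see that
\begin{equation}\label{closed}
\text{there are at most }(nt_s)^s/s!\leq(ent_s/s)^s\text{ closed sets of size }s.
\end{equation}

For $t\in\R^r$ put $\xi_t=\xi+t\cdot y$. A matching $M$ is {\em $A$-near-optimal} if
\[
\xi_t(M)\leq\xi_t(M_0)+L^An^{-1/2}\quad\text{for some }|t|\leq n^{-3/4}.
\]

\begin{lemma}\label{near}
For every constant $A$, q.s. every $A$-near-optimal $M$ satisfies
\[
\xi(M)-\xi(M_0)\lesssim n^{-1/2},\qquad|Y(M)-Y(M_0)|\lesssim n^{1/4},\qquad Y_j(M)\asymp n\quad(0\leq j\leq r).
\]
\end{lemma}
\begin{proof}
Condition on the skeleton. By \eqref{fup} there is $\La'$ with $1\leq\La'\lesssim1$ such that $\E\exp(-R(e)/\tau)\leq\La'\tau/n$ for all nonbasic $e$ and $0<\tau\leq1$. So $s$ given nonbasic entries have $\sum R(e)\leq s\tau$ with probability at most $(e\La'\tau/n)^s$. For $L^2\leq s\leq n$ take $\tau=s/(e^3\La't_s)$. By \eqref{closed}, the expected number of such closed sets is at most $e^{-s}$. Hence q.s. every matching with $s\geq L^2$ nonbasic entries has
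\begin{equation}\label{cubic}
\xi(M)-\xi(M_0)\gtrsim s^{3/2}n^{-1/2}.
\end{equation}
Let $M$ be $A$-near-optimal, with $s$ nonbasic entries, and put $E=\xi(M)-\xi(M_0)$. By \eqref{excess} and \eqref{tableau},
\[
E\lesssim n^{-1/2}+n^{-3/4}(sn^{1/4}+E),\qquad\text{so}\qquad E\lesssim(1+s)n^{-1/2}.
\]
With \eqref{cubic} this gives $s\lesssim1$, and the first two claims follow.

It is now enough to prove the third for $M_0$. Its entries have $|Y(e)|\leq3B$, so $Y_j(M_0)\leq3Bn$. Unconditionally, $\Pr(|Y(e)|\leq3B,\ Y_j(e)\leq x)\lesssim x/n$. So for a suitable $x\gtrsim1$, q.s. fewer than $n/2$ entries of the whole matrix have this property. Then $Y_j(M_0)\geq nx/2$.
\end{proof}

\begin{lemma}\label{count}
Fix a constant $A$. Let $N_1$ count the Pareto optimal matchings that are $A$-near-optimal. Let $N_2$ count the matchings that minimise $\xi_t$ for some $|t|\leq n^{-3/4}$. There is an event $\cE$, holding q.s., with $\E(N_11_\cE)\lesssim n^{3r/4}$ and $\E(N_21_\cE)\lesssim1$.
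\end{lemma}
\begin{proof}
Condition on the skeleton and the basic entries. By \eqref{tableau}, q.s. $|Z(e)|\leq W$ whenever $\xi(e)\leq5B$, where $W=L^{O(1)}n^{1/4}$ is deterministic. Choose $\d\asymp n^{-1/2}$ larger than both $Wn^{-3/4}$ and the first bound in Lemma \ref{near}.

Mark a nonbasic entry if $R(e)\leq\d$ or $\xi(e)\in[4B,4B+\d]$. The second option is there only to bound the probability of a mark from below. By \eqref{fup} and \eqref{flow}, entries are marked independently, with probabilities $\asymp\d/n$. Let $F$ be the union of all closed sets of marked entries; it is itself closed. By \eqref{closed}, the expected number of closed marked sets of size $s$ is at most $(L^{O(1)}/\sqrt s)^s$. So q.s. $|F|\lesssim1$.

Condition also on the set of marked entries. The $Z(e)$, $e\in F$, are independent translates of the $Y(e)$. Each $Y(e)$ has density $\lesssim1/\d$, supported on the part of $[0,5B]^{r+1}$ where $\mu\cdot Y$ lies in one of two intervals of length $\d$. This set is covered by $\lesssim\d^{-r}$ cubes of side $\d$. So the law of $Z(e)$ is at most $L^{O(1)}$ times a mixture of uniform laws on such cubes.

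A matching is determined by its nonbasic entries, since the basic entries contain no cycle. Let $\cS\subseteq\{0,1\}^F$ encode the matchings all of whose nonbasic entries are marked. By Lemma \ref{near}, q.s. every matching counted by $N_1$ or $N_2$ belongs to $\cS$. It is then Pareto optimal, or minimises $\xi_t$, within $\cS$. The result follows from \eqref{tableau} and Lemma \ref{lemB}.
\end{proof}

\section{Upper Bounds}\label{upper}
\subsection{A net of multipliers}
Consider the multipliers whose largest coordinate is $\l_0$. For these, $\log\l_0$ is a Lipschitz function of the point $(\log(1+\l_j))_{j\geq1}\in[0,2L]^r$. Cut $[0,2L]^r$ into cubes of side $n^{-3/4}/L$, and choose one multiplier from each cube that contains one. If $\l'$ lies in the cube of the chosen $\l$, then $|\l_0\l_j'/\l_0'-\l_j|\leq n^{-3/4}/a_j$ for all $j$.

Do the same for each choice of largest coordinate. We obtain a set $\cN$ of $\lesssim n^{3r/4}$ multipliers with the following property. Every non-zero linear function of $X$ with non-negative coefficients is a positive multiple of $\xi_t$, for some $\l\in\cN$ and $|t|\leq n^{-3/4}$. Q.s. the results of Section \ref{lag} hold for all $\l\in\cN$.

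From here on, coordinate 0 is again the weight, and $y$ omits the coordinate in which $\l$ is largest. Let $\Pi$ be the convex hull of the points $X(M)$, and let $\Pi^+=\Pi+[0,\infty)^{r+1}$.

\begin{lemma}\label{bdry}
There are $\e_1\asymp n^{-3/2}$ and $\e_2\asymp n^{-3/4}$ such that q.s. the following holds. For every boundary point $P$ of $\Pi^+$ there are $\l\in\cN$, $|t|\leq n^{-3/4}$ and $Q\in\Pi$ with $Q\leq P$ such that:
\begin{enumerate}[(a)]
\item $\xi_t$ has non-negative coefficients, and both $P$ and $Q$ minimise it over $\Pi^+$;
\item $Q_j\asymp na_j$ for all $j$, and $Q_j=P_j$ whenever $a_j<1$;
\item some matching has $X\leq(1+\e_1)Q$, and some supported matching has $X\leq(1+\e_2)Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
A supporting hyperplane at $P$ and any $Q\in\Pi$ below $P$ give (a). Then $Q$ is a convex combination of points $X(M)$ with $M$ minimising $\xi_t$. These matchings are supported and $0$-near-optimal. Lemma \ref{near} gives $Q_j\asymp na_j$, and shows that any one of them satisfies the second claim of (c). If $a_j<1$ then $\mu_j=1$, so $X_j$ has a positive coefficient in $\xi_t$, and $Q_j=P_j$.

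Regard $\xi,y,Y$ as linear functions of $X$. By Lemma \ref{near} and convexity,
\[
0\leq\xi(Q)-\xi(M_0)\lesssim n^{-1/2},\qquad|y(Q)-y(M_0)|\lesssim n^{1/4}.
\]
Lemma \ref{target} gives $M$ with $|y(M)-y(Q)|\leq2/n$ and $|\xi(M)-\xi(Q)|\lesssim n^{-1/2}$. Hence $|Y(M)-Y(Q)|\lesssim n^{-1/2}$. Every coordinate of $Y(Q)$ is $\asymp n$, so the first claim of (c) follows.
\end{proof}

\subsection{Upper Bound for the gap}
If $\wl(\bC)<\infty$ then $P=(\wl(\bC),\bC)$ is a boundary point of $\Pi^+$. So Lemma \ref{bdry}(c) proves Theorem \ref{th2}(a).

Suppose also that $\bC\in(0,n]^r$. We have $Q_0=\wl(\bC)$ by the definition of $\wl$. For $j\geq1$, either $Q_j=C_j$, or else $a_j=1$ and $n\lesssim Q_j\leq C_j\leq n$. In both cases $C_j\asymp na_j$. By \eqref{scale},
\[
\wl(\bC)^{d_0}\prod_{j=1}^rC_j^{d_j}\asymp n^{D-1},
\]
which is the product rule of \cite{FPST}, up to logarithms. If $\wl(\bC/2)<\infty$, it follows that $\wl(\bC/2)\lesssim\wl(\bC)$. By part (a) and the convexity of $\wl$,
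\[
w^*(\bC)\leq(1+\e_1)\wl\Big(\frac{\bC}{1+\e_1}\Big)\leq(1+\e_1)\big(\wl(\bC)+2\e_1\wl(\bC/2)\big).
\]
This proves Theorem \ref{th2}(b).

\subsection{Upper Bounds for $N_{\rm P}$ and $N_{\rm S}$}
Let $M$ be Pareto optimal, and let $\theta\in(0,1]$ be least such that $P=\theta X(M)$ lies in $\Pi^+$. Apply Lemma \ref{bdry} to $P$. Some matching has $X\leq(1+\e_1)\theta X(M)$, so $(1+\e_1)\theta\geq1$. Therefore
\[
\xi_t(M)=\xi_t(P)/\theta\leq(1+\e_1)\xi_t(M_0).
\]
Since $\xi_t(M_0)\lesssim n$, there is a constant $A$ such that q.s. every Pareto optimal matching is $A$-near-optimal for some $\l\in\cN$. Also, every supported matching minimises some $\xi_t$. Summing Lemma \ref{count} over $\cN$ and using Markov's inequality, we find that w.h.p.
\begin{equation}\label{NP}
N_{\rm P}\lesssim n^{3r/2}\qquad\text{and}\qquad N_{\rm S}\lesssim n^{3r/4}.
\end{equation}

\section{Lower Bounds}\label{lower}
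Apply Lemma \ref{duals} to the multiplier with $a_j=L^{-6}n^{-1/D}$ for $j\geq1$. Q.s. its matching $M_0$ has $c_j(M_0)\leq3Bna_j\leq n^{1-1/D}/2$. So $\wl(\bC/2)<\infty$ for every $\bC\in\cC$.

Say that $M$ {\em $\e$-serves} $\bC$ if $X(M)\leq(1+\e)(\wl(\bC),\bC)$.

\begin{lemma}\label{serve}
Q.s., for all $\e>0$ and all $M$, the fraction of $\cC$ that $M$ $\e$-serves is $\lesssim\e^r$.
\end{lemma}
\begin{proof}
Let $\bC\in\cC$ and apply Lemma \ref{bdry} to $P=(\wl(\bC),\bC)$. For $j\geq1$ we have $na_j\lesssim Q_j\leq C_j$. So $a_j<1$, whence $Q_j=C_j$ and $a_j\asymp n^{-1/D}$. By \eqref{scale}, also $a_0\asymp n^{-1/D}$. Thus $P=Q$, all $\mu_j$ equal 1, and each of the $r+1$ coordinates contributes $\asymp n$ to $\xi_t(P)$.

Suppose that $X(M)\leq(1+\e)P$. Since $\xi_t(M)\geq\xi_t(P)$, we get $X(M)\geq(1-L^{O(1)}\e)P$. So $|C_j-c_j(M)|\lesssim\e n^{1-1/D}$ for every $j\geq1$, as required.
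\end{proof}

Every matching lies coordinatewise above a Pareto optimal one. So by Lemma \ref{bdry}(c), every $\bC\in\cC$ is $\e_1$-served by a Pareto optimal matching and $\e_2$-served by a supported one. Lemma \ref{serve} gives
\[
N_{\rm P}\gtrsim\e_1^{-r}\asymp n^{3r/2}\qquad\text{and}\qquad N_{\rm S}\gtrsim\e_2^{-r}\asymp n^{3r/4},
\]
which completes the proof of Theorem \ref{th1}.

Finally, if $w^*(\bC)\leq(1+\e)\wl(\bC)$, then $\bC$ is $\e$-served by a Pareto optimal matching. By \eqref{NP} and Lemma \ref{serve}, w.h.p. such budgets make up a fraction $\lesssim n^{3r/2}\e^r$ of $\cC$. This is $o(1)$ when $\e=L^{-A}n^{-3/2}$ and $A$ is large. Theorem \ref{th2}(c) follows.

\section{Conclusion}
We have found the exponents of the number of Pareto optima, the number of supported optima and the integrality gap for random assignments. They are the same for all densities satisfying \eqref{dens}. We have not determined the powers of $\log n$, and we have not evaluated the leading constant of $\wl(\bC)$.

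The proof relies on the tree structure of a bipartite basis. It would be interesting to know whether perfect matchings of $K_n$ and Hamilton cycles, the other spanning structures in \cite{FPST}, also have $n^{3r/2+o(1)}$ Pareto optima.

\appendix
\section{Auxiliary Lemmas}
The first lemma is a weak form of known results on random subset sums \cite{L98}, \cite{Bec}, \cite{BDM}. We prove it with the error probability that we need.

\begin{lemma}\label{lemA}
Let $z\in\R^r$ and $N\geq L^{r+5}(1+|z|)$. Given $N$ independent uniform vectors on $[-1,1]^r$, q.s. some subset of them has its sum within $n^{-2}$ of $z$.
\end{lemma}
\begin{proof}
Scan the first half of the vectors, and let $z'$ be $z$ minus the sum of those accepted so far. While $|z'|>1$, accept a vector if each of its coordinates has absolute value at least $1/2$ and the sign of the corresponding coordinate of $z'$, counting 0 as positive. This has probability $4^{-r}$. At most $2|z|$ acceptances are needed, so q.s. we reach $|z'|\leq1$.

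Let $t=\lceil3rL\rceil$, so that $\nu=2^t(2n^{-2})^r\geq1$. Split the second half into at least $L^{r+3}$ groups of $t$ pairs. In one group, let $G$ count the ways of choosing one vector from each pair so that the sum is within $n^{-2}$ of $z'$. By the local limit theorem, $\E G=\Omega(t^{-r/2}\nu)$. Two different choices differ in some pair. Conditioning on the other pairs shows that both succeed with probability at most $(2n^{-2})^{2r}$. So $\E G^2\leq\nu+\nu^2$, and $\Pr(G>0)=\Omega(L^{-r})$. Hence q.s. some group succeeds.
\end{proof}

Part (a) of the next lemma adapts the witness method of Moitra and O'Donnell \cite{MO}, as refined by Brunsch and R\"oglin \cite{BR}. We include a proof because the coordinates of our vectors are dependent.

\begin{lemma}\label{lemB}
Let $\cS\subseteq\{0,1\}^m$, where $m\geq1$, and let $0<\d\leq W$. Let $Z_1,\ldots,Z_m$ be independent vectors in $\R^{r+1}$ with $|Z_e|\leq W$. Suppose that the law of each is at most $K_0$ times a mixture of uniform laws on axis-parallel cubes of side $\d$. Put $V(x)=\sum_ex_eZ_e$, with coordinates $V_0,\ldots,V_r$.
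\begin{enumerate}[(a)]
\item The expected number of Pareto optima of $V$ on $\cS$ is $O((K_0m^2W/\d)^r)$.
\item Fix $\mu\in\R^{r+1}$ with $\mu_0=1$. The expected number of $x$ that minimise $(\mu+(0,t))\cdot V$ over $\cS$ for some $t\in[-\d/W,\d/W]^r$ is $O((K_0m^2)^r)$.
\end{enumerate}
The implied constants depend only on $r$.
\end{lemma}
\begin{proof}
(a) Add to every $V(x)$ one independent vector $Z_*$, uniform on $[0,\d]^{r+1}$. This does not change the Pareto optima. We count them on the event that distinct points of $\cS$ differ by more than $\e$ in every $V_j$, and then let $\e\to0$.

Let $x$ be Pareto optimal and put $\cS_0=\cS$. For $t=0,\ldots,r-1$, consider the $x'\in\cS_t$ with $V_j(x')<V_j(x)$ for all $j>t$. If there are none, put $\cS_{t+1}=\cS_t$. Otherwise call $t$ {\em active}, and let $x^t$ be the one with least $V_t$. Choose an index $e_t$ at which $x^t$ and $x$ differ, and put
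\[
\cS_{t+1}=\{x'\in\cS_t:V_t(x')<V_t(x^t),\ x'_{e_t}=x_{e_t}\}.
\]
By induction, $x\in\cS_t$ and no member of $\cS_t$ beats $x$ in all of $V_t,\ldots,V_r$. In particular $x$ minimises $V_r$ on $\cS_r$. Call $r$ active too, and put $x^r=x$.

Let $I$ be the set of the chosen indices $e_t$. Record the active $t$, the indices $e_t$, and the patterns $x^t|_I$. For $j=1,\ldots,r$, also record $b_j$, the value of $V_j(x)$ rounded down to a multiple of $\e$. There are $O(m^r(mW/\e)^r)$ possible records. Let class $t$ be the set of points of $\cS$ with pattern $x^t|_I$. From the record and $V$ we recover the $x^t$, in increasing order of $t$, by the following rule:
\begin{quote}
$x^t$ minimises $V_t$ among the $x'$ in class $t$ that have $V_j(x')<b_j$ for all $j>t$, and $V_s(x')<V_s(x^s)$ for all active $s<t$.
\end{quote}
Fix a record, and break ties in the rule lexicographically. Say that the record succeeds if the rule produces an $x^r$ with $V_j(x^r)\in[b_j,b_j+\e)$ for $j=1,\ldots,r$. It is enough to show that this has probability $O((K_0\e/\d)^r)$.

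At the price of a factor $K_0^r$, we may suppose that the $Z_e$, $e\in I$, are uniform on fixed cubes. Condition on everything except coordinates $1,\ldots,r$ of these vectors and of $Z_*$. For active $s,t<r$, the difference $x^t_{e_s}-x^r_{e_s}$ is $0$ if $s<t$ and $\pm1$ if $s=t$. So for each $j\geq1$ there is an affine function of the pattern, with bounded integer coefficients, that equals 0 on the classes $t<j$ and 1 on the classes $t\geq j$.

Add $\sigma_j$ times its coefficients to the $j$th coordinates of $Z_*$ and the $Z_e$, $e\in I$. The rule uses $V_j$ only through its values on the classes $t<j$ and its differences within the union of the classes $t\geq j$. So the output is unchanged, while $V_j(x^r)$ increases by $\sigma_j$. As $\sigma$ ranges over $(\e\mathbb Z\cap[0,\d])^r$, the resulting translates of the success set are therefore disjoint. They lie in a cube of side $O(\d)$ and dimension at most $r(r+1)$. Hence the success set fills a fraction $O((\e/\d)^r)$ of the original cube.

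(b) Call $t$ {\em $s$-fold} if its minimisers span an affine space of dimension at least $s$. Fix a face of the box, of dimension $d$, and let $s\in\{d,d+1\}$. Take a grid of spacing $\e\d/W$ in the face, with $O(\e^{-d})$ points.

If an $s$-fold point lies within $\e\d/W$ of a grid point $t$, then there are $s+1$ affinely independent points of $\cS$ whose values at $t$ are within $O(m\e\d)$ of the minimum. Their patterns on some set $I$ of $s$ indices are affinely independent. There are $O(m^s)$ choices of $I$ and the patterns. For each choice, minimise the objective at $t$ separately over the $s+1$ pattern classes. Given all other variables, the $s$ differences between these minima are an affine function of the zeroth coordinates of the $Z_e$, $e\in I$, with a non-singular integer matrix. So they are all $O(m\e\d)$ with probability $O((K_0m\e)^s)$.

The expected number of grid points near an $s$-fold point is thus $O((K_0m^2)^s\e^{s-d})$. Let $\e\to0$ and use Fatou's lemma. Almost surely the face has no $(d+1)$-fold point, and its expected number of $d$-fold points is $O((K_0m^2)^d)$. Each of these has at most $2^d$ minimisers, since an affine space of dimension $d$ contains at most $2^d$ points of $\{0,1\}^m$.

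If $x$ is a minimiser somewhere in the box, then the set where it is one is a polytope. Take a vertex $t$ of this polytope, lying in the relative interior of a face of the box of dimension $d$. Then $t$ is $d$-fold. Otherwise all its minimisers would stay tied along some line through $t$ in that face, and $t$ would not be a vertex. Summing over the $3^r$ faces proves (b).
\end{proof}

\end{document}
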